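\documentclass[a4paper,11pt]{article}
\usepackage[top=80pt, bottom=90pt, left=70pt, right=70pt]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Is}{I^{\mathtt{s}}}
\newcommand{\It}{I^{\mathtt{t}}}
\newcommand{\bigO}[1]{\mathrm{O}(#1)}
\newcommand{\DTS}{\textsc{Directed Token Sliding}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\Out}{Out}

\begin{document}
\title{Shortest independent set reconfiguration on directed trees\\ with antiparallel arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In \DTS{}, tokens occupy an independent set of a directed graph and have to be brought to a second independent set.
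One token moves at a time, along an arc, and no two tokens may ever be adjacent.
The problem can be decided in linear time on trees in which every edge is two-way [Demaine et al.\ TCS 2015] and on trees in which every edge is one-way [Ito et al.\ MFCS 2022].

We solve the problem on all digraphs whose underlying graph is a tree, with one-way and two-way edges mixed arbitrarily.
Our algorithm decides reconfigurability and computes the length $\ell$ of a \emph{shortest} reconfiguration sequence in $\bigO{n}$ time, where $n$ is the number of vertices.
It outputs such a sequence in the optimal time $\bigO{n+\ell}$.
For undirected trees, this improves the $\bigO{n^5}$ bound for finding a shortest sequence.
The algorithm evaluates an exact formula that expresses $\ell$ as a minimum over pairs of matchings.
We also show that tractability ends at treewidth one: the problem is NP-hard when the underlying graph is a cactus, and NP-complete on outerplanar directed acyclic graphs that are one vertex away from a forest.
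\end{abstract}

\section{Introduction}
A reconfiguration problem asks whether two feasible solutions $\Is$ and $\It$ are joined by a sequence of small changes that preserve feasibility.
A standard example is \textsc{Token Sliding}, due to Hearn and Demaine~\cite{HD05}.
Its solutions are the independent sets of a graph, viewed as placements of tokens, and a change moves one token along an edge.
Ito, Iwamasa, Kobayashi, Nakahata, Otachi, Takahashi, and Wasa~\cite{IIKNOTW22} introduced \DTS{}, in which the graph is directed and tokens have to follow the arcs.
The undirected problem is the special case in which every arc has an antiparallel partner.

On trees, the two extreme cases are understood.
Demaine et al.~\cite{DDFHIOOUY15} decide reconfigurability on undirected $n$-vertex trees in $\bigO{n}$ time.
The main theorem of Ito et al.~\cite{IIKNOTW22} does the same for polytrees, which are directed trees without antiparallel arcs, and constructs a shortest sequence in $\bigO{n^2}$ time.
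The two proofs rest on opposite properties.
The first uses the fact that every move can be undone.
The second uses the fact that no move can be undone, so that the input determines how often each edge is crossed.
Both properties fail once one-way and two-way edges occur together.
Ito et al.\ also point out that, because antiparallel arcs are excluded, their theorem gives no quadratic-time algorithm for shortest sequences on undirected trees, where the bound they report is $\bigO{n^5}$~\cite{Sug18}.

In this paper, we remove the restriction on antiparallel arcs.
Call a digraph a \emph{ditree} if its underlying graph is a tree.
Our main result (Theorem~\ref{thm:main}) decides reconfigurability on ditrees and computes the length $\ell$ of a shortest sequence in $\bigO{n}$ time.
A shortest sequence can then be written down in $\bigO{n+\ell}$ time, and $\ell=\bigO{kn}$ for $k$ tokens.
To our knowledge, no polynomial-time algorithm was known for ditrees, even for the decision problem.
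On undirected trees, the bound $\bigO{n^5}$ drops to $\bigO{n}$ for the length and to $\bigO{n^2}$ for the sequence.
On polytrees, the construction time becomes linear in the size of the input and output on every instance.

The proof shows that the first and last moves of the tokens determine how many further moves are needed.
The new tool is a gluing lemma.
It lets us order the moves separately at each vertex and merge these orders afterwards, without ever assigning targets to tokens.

We also show that the theorem does not extend to treewidth two unless $\mathrm{P}=\mathrm{NP}$.
The problem is NP-hard on digraphs whose underlying graph is a bipartite cactus of maximum degree four.
It is NP-complete on outerplanar directed acyclic graphs (DAGs) whose underlying graph becomes a forest when one vertex is deleted (Theorem~\ref{thm:hard}).

\paragraph*{Related work}
Ito et al.~\cite{IIKNOTW22} proved that \DTS{} is PSPACE-complete on oriented graphs and NP-complete on DAGs.
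Banerjee, Engels, and Hoang~\cite{BEH24} extended PSPACE-completeness to oriented split graphs, oriented bipartite graphs, and oriented graphs of some constant treewidth.
They gave polynomial-time algorithms for oriented cycles and oriented cographs.
Dirks and Vigny~\cite{DV25} classified the problem on DAGs by depth, and proved that on DAGs it is fixed-parameter tractable in the treewidth plus the number of tokens.
By Theorem~\ref{thm:hard}, the number of tokens cannot be dropped from this parameter unless $\mathrm{P}=\mathrm{NP}$.

Shortest sequences on undirected trees are delicate because tokens may have to make detours.
Yamada and Uehara~\cite{YU15} gave an $\bigO{n^2}$-time algorithm for caterpillars, and Hoang, Khorramian, and Uehara~\cite{HKU18} gave one for spiders.
Sugimori~\cite{Sug18} announced a dynamic program for all trees; we rely on the accounts in~\cite{HKU18,IIKNOTW22} for this result and its running time.

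Beyond trees, the undirected decision problem is polynomial-time solvable on block graphs~\cite{FP25}.
The overview in~\cite{Ism26} reports a linear-time algorithm of Zucker and Ben-Abu for undirected Ptolemaic graphs; we have not seen their paper, whose title also mentions exact optimization.
The same overview lists undirected cacti as open, since the algorithm of~\cite{HU16} turned out to be incorrect.
Abbas, Hamieh, Mouawad, and Slim~\cite{AHMS26} recently proved that the undirected problem is NP-hard at treewidth four, and they record a conjecture that it is polynomial-time solvable at treewidth two.
Our reductions need one-way arcs and leave that conjecture open.

\section{Preliminaries}
We write $[k]\coloneqq\{1,\dots,k\}$.
For a statement $S$, the value $\mathbf{1}[S]$ is $1$ if $S$ holds and $0$ otherwise.

\subsection{Graph notation}
A digraph $G=(V,A)$ has no loops or repeated arcs, but it may contain both $(u,v)$ and $(v,u)$.
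The arc $(u,v)$ has \emph{tail} $u$ and \emph{head} $v$, and these are its \emph{endpoints}.
The \emph{underlying graph} of $G$ is the simple graph $(V,E)$ in which $uv$ is an edge whenever $(u,v)\in A$ or $(v,u)\in A$.
Edges, adjacency, independence, and the neighborhoods $N(v)$ and $N[v]=N(v)\cup\{v\}$ always refer to the underlying graph.
A set of arcs is a \emph{matching} if no two of its arcs share an endpoint.
A \emph{ditree} is a digraph whose underlying graph is a tree.
A \emph{cactus} is a connected graph in which every edge lies on at most one cycle.

\subsection{Definition of \DTS}
A \emph{reconfiguration sequence} of \emph{length} $\ell$ from $\Is$ to $\It$ is a sequence $\langle I_0,\dots,I_\ell\rangle$ of independent sets with $I_0=\Is$ and $I_\ell=\It$ such that, for each $i\in[\ell]$, some arc $(u,v)$ satisfies $I_{i-1}\setminus I_i=\{u\}$ and $I_i\setminus I_{i-1}=\{v\}$.
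We call this step a \emph{move along $(u,v)$}.
It \emph{leaves} $u$ and \emph{enters} $v$, and it is a move \emph{at} both of these vertices.
The vertices of $I_i$ are \emph{occupied} at time $i$, and the others are \emph{vacant}.
\begin{description}
\item[Problem] \DTS
\item[Instance] A digraph $G$ and two independent sets $\Is$ and $\It$ of the same size $k$.
\item[Question] Is there a reconfiguration sequence from $\Is$ to $\It$?
\end{description}
Let $\dist(\Is,\It)$ be the minimum length of such a sequence, or $\infty$ if there is none.
A sequence is output as its list of moves.
Operations on integers of $\bigO{\log|V|}$ bits take unit time.

\section{Hardness results}
This section shows that the problem is hard on two classes of treewidth two.
The counting argument adapts the reduction of Warmuth and Haussler~\cite{WH84} from \textsc{3-Partition} to the shuffling of words; see also~\cite{AP18}.
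Tokens that move once and thereby impose an order on other moves are already used in~\cite{IIKNOTW22,DV25}.

\begin{theorem}\label{thm:hard}
\DTS{} is
\begin{enumerate}
\item[{\rm (a)}] NP-complete on DAGs whose underlying graph is outerplanar and becomes a forest after the deletion of one vertex, and
\item[{\rm (b)}] NP-hard on digraphs whose underlying graph is a bipartite cactus of maximum degree four.
\end{enumerate}
\end{theorem}
\begin{proof}
On a DAG each token makes fewer than $|V|$ moves, which gives membership in NP for (a).
An instance of \textsc{3-Partition} consists of positive integers $a_1,\dots,a_{3m},b$ with $b/4<a_i<b/2$ and $\sum_i a_i=mb$.
It asks for a partition of $[3m]$ into sets $S_1,\dots,S_m$ with $\sum_{i\in S_j}a_i=b$ for every $j$.
It is NP-complete even when the numbers are written in unary~\cite{GJ79}.

Both constructions have a set $Z$ of vertices, the \emph{hub}, which is disjoint from $\Is\cup\It$.
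We attach three kinds of gadgets, and $\Is$ and $\It$ contain only the vertices specified here.
\begin{itemize}
\item A \emph{supply port} $x$ with \emph{load} $d$ and \emph{anchor} $z\in Z$ is the last vertex of a new directed path $y_1\to y_2\to\dots\to y_{2d}=x$.
We add the arc $(x,z)$ and put $y_1,y_3,\dots,y_{2d-1}$ into $\Is$.
\item A \emph{demand port} is the same gadget with all arcs reversed and with $y_1,y_3,\dots,y_{2d-1}$ put into $\It$ instead.
\item A \emph{gate from $x$ to $y$}, where $x$ and $y$ are ports or hub vertices, consists of new vertices $p\in\Is$ and $q\in\It$ and the arcs $(p,q)$, $(q,x)$, and $(p,y)$.
\end{itemize}
Let $K\coloneqq2|Z|+1$.
For each $i\in[3m]$, we create a supply port $x_i$ and a demand port $x'_i$, both of load $Ka_i$, and a gate from $x_i$ to $x'_i$.
We also create ports $c_1,\dots,c_{2m}$ of load $Kb$, where $c_j$ is a demand port for odd $j$ and a supply port for even $j$.

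For (a), the hub is a single vertex $z$, which is the anchor of all ports.
For each $j<2m$ we add a gate from $c_j$ to $c_{j+1}$.
Listing the gates, the supply paths, $z$, and the demand paths in this order gives a topological order.
Deleting $z$ from the underlying graph leaves a forest.
Every block of the underlying graph is a subgraph of a path joined to one further vertex, so the graph is outerplanar.

For (b), the hub is a path $z_1,\dots,z_{10m}$ with both arcs on every edge.
The anchors of $x_i$, $x'_i$, and $c_j$ are $z_{2i-1}$, $z_{2i}$, and $z_{6m+2j-1}$, respectively.
For each $j<2m$ we add a gate from $c_j$ to the anchor of $c_{j+1}$.
Each gate closes a cycle of length six with a subpath of the hub, and these subpaths are edge-disjoint.
Hence the underlying graph is a bipartite cactus, and its maximum degree is four.

In both cases the construction takes polynomial time, and $\Is$ and $\It$ are independent sets of the same size.
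We say that a gate \emph{fires} when a token moves along its arc $(p,q)$.

Suppose that $S_1,\dots,S_m$ is a solution.
For $j=1,\dots,m$, we do the following.
Send the $Kb$ tokens behind the ports $x_i$, $i\in S_j$, through the hub to the targets behind $c_{2j-1}$.
Fire the gates from these ports $x_i$ and the gate from $c_{2j-1}$.
Send the $Kb$ tokens behind $c_{2j}$ to the targets behind the ports $x'_i$, $i\in S_j$.
Finally, if $j<m$, fire the gate from $c_{2j}$.
Tokens travel one at a time, directly from anchor to anchor.
We always take the token nearest to its supply port and bring it to the free target farthest from the demand port.
Whenever a traveling token visits a vertex, every gate to that vertex has fired and no gate from it has.
Whenever a gate fires, all ports are vacant.
Thus all moves preserve independence, and we reach $\It$.

Conversely, consider any reconfiguration sequence.
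In a gate from $x$ to $y$, only the token starting on $p$ can reach the target $q$.
So this token moves to $q$ and stays there.
Consequently $x$ is occupied only before the gate fires, $y$ is occupied only afterwards, and the arcs $(q,x)$ and $(p,y)$ are never used.
Call a move between a port and its anchor a \emph{transfer}.
The number of transfers at each port equals its load.
Because of the gates, all transfers at $x_i$ precede those at $x'_i$, and all transfers at $c_j$ precede those at $c_{j+1}$.

Let $h_i(t)$ be the number of transfers at $x_i$ minus the number at $x'_i$ up to time $t$, and let $H\coloneqq\sum_i h_i$.
The function $h_i$ rises monotonically from $0$ to $Ka_i$, a value attained at some time $t_i$, and then falls monotonically to $0$.
Let $\theta_0\coloneqq0$, and let $\theta_j$ be the time just after the last transfer at $c_j$.
At time $\theta_j$ the hub holds $H(\theta_j)-Kb$ tokens if $j$ is odd, and $H(\theta_j)$ tokens if $j$ is even.
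Therefore $H(\theta_j)\ge Kb$ for odd $j$ and $H(\theta_j)\le|Z|$ for even $j$.

For $j\in[m]$, put $S_j\coloneqq\{i\mid\theta_{2j-2}<t_i\le\theta_{2j}\}$.
If $i\notin S_j$, then $h_i$ is nonnegative and monotone between $\theta_{2j-2}$ and $\theta_{2j}$, so $h_i(\theta_{2j-1})\le h_i(\theta_{2j-2})+h_i(\theta_{2j})$.
It follows that
\[
Kb\le H(\theta_{2j-1})\le K\sum_{i\in S_j}a_i+H(\theta_{2j-2})+H(\theta_{2j})\le K\sum_{i\in S_j}a_i+2|Z|.
\]
Since $2|Z|<K$, we get $\sum_{i\in S_j}a_i\ge b$.
The $m$ sets $S_j$ are disjoint and the positive numbers $a_i$ sum to $mb$, so these sets form a solution.
\end{proof}

\section{Linear-time algorithm for ditrees}
We now prove our main result.

\begin{theorem}\label{thm:main}
Let $T=(V,A)$ be a ditree with $n$ vertices, and let $\Is$ and $\It$ be independent sets of size $k$.
Then $\ell\coloneqq\dist(\Is,\It)$ can be computed in $\bigO{n}$ time.
In particular, \DTS{} on ditrees is decidable in linear time.
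If $\ell$ is finite, then $\ell=\bigO{kn}$ and a shortest reconfiguration sequence can be output in $\bigO{n+\ell}$ time.
\end{theorem}

We fix the instance, write $E$ for the edge set of the underlying tree, and assume $n\ge2$.

\subsection{Plans and their cost}
We start from the invariant of Ito et al.~\cite{IIKNOTW22}.
For $uv\in E$, let $C_{u,v}$ be the vertex set of the component containing $u$ after the edge $uv$ is deleted, and put
\[
w(u,v)\coloneqq|C_{u,v}\cap\Is|-|C_{u,v}\cap\It|.
\]
In every reconfiguration sequence from $\Is$ to $\It$, the number of moves along $(u,v)$ minus the number along $(v,u)$ equals $w(u,v)$.
Since $|\Is|=|\It|$, we have $w(v,u)=-w(u,v)$.
As the sets $C_{v,u}$ for $v\in N(u)$ partition $V\setminus\{u\}$, we also have
\begin{equation}\label{eq:div}
\sum_{v\in N(u)}w(u,v)=\mathbf{1}[u\in\Is]-\mathbf{1}[u\in\It].
\end{equation}

Consider three sets $F,L,B\subseteq A$.
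The set $B$ will describe the tokens that move exactly once, and $F$ and $L$ will describe the first and last moves of the tokens that move more often.
An arc may lie in both $F$ and $L$.
For $uv\in E$, the \emph{residual flow} is
\begin{equation}\label{eq:res}
r(u,v)\coloneqq w(u,v)-\chi_F(u,v)-\chi_L(u,v)-\chi_B(u,v),
\end{equation}
where $\chi_X(u,v)\coloneqq\mathbf{1}[(u,v)\in X]-\mathbf{1}[(v,u)\in X]$.
Thus $r(v,u)=-r(u,v)$.
A vertex $u$ is \emph{busy} if $r(u,v)\ne0$ for some $v\in N(u)$.
It is \emph{active} if it is busy or an endpoint of an arc in $F\cup L\cup B$.
We call $(F,L,B)$ a \emph{plan} if the following conditions hold.
\begin{description}
\item[{\rm (P1)}] $B$ is disjoint from $F\cup L$, the set $F\cup B$ is a matching with all tails in $\Is$, and $L\cup B$ is a matching with all heads in $\It$.
\item[{\rm (P2)}] If $r(u,v)>0$, then $(u,v)\in A$.
\item[{\rm (P3)}] No endpoint of an arc in $B$ is busy.
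\item[{\rm (P4)}] Whenever $N[v]$ contains an active vertex: if $v\in\Is$, then $v$ is the tail of an arc in $F\cup B$, and if $v\in\It$, then $v$ is the head of an arc in $L\cup B$.
\end{description}
An arc $(u,v)$ is a \emph{siding} of the plan if $(u,v)\in F$, $(v,u)\in L$, $u$ is busy, and $v$ is not busy.
Informally, a token steps aside from $u$ to $v$, but it cannot simply wait there, because it would block the remaining traffic through $u$.
Each siding turns out to need exactly two further moves, so we define
\begin{equation}\label{eq:cost}
\cost(F,L,B)\coloneqq|F|+|L|+|B|+\sum_{uv\in E}|r(u,v)|+2\cdot(\text{number of sidings}).
\end{equation}

\begin{theorem}\label{thm:formula}
The instance is a yes-instance if and only if it has a plan.
In that case, $\dist(\Is,\It)$ is the minimum cost of a plan.
\end{theorem}

On a polytree, $B$ plays the role of the blocking arcs of~\cite{IIKNOTW22}, and $F$ and $L$ play the role of their mappings $f$ and $g$.
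In that case there are no sidings and all plans have the same cost.
The next two subsections prove the two directions of Theorem~\ref{thm:formula}.

\subsection{First and last moves of tokens}
We first extract a plan from a reconfiguration sequence.

\begin{lemma}\label{lem:lower}
If there is a reconfiguration sequence of length $\ell$ from $\Is$ to $\It$, then there is a plan of cost at most $\ell$.
\end{lemma}
\begin{proof}
Follow the individual tokens through the sequence.
While a token rests on a vertex $u$, no other token is in $N[u]$.
This gives the following fact.
\begin{description}
\item[{\rm ($\dagger$)}] The first move of a token is the earliest move of the whole sequence at each of its two endpoints.
The last move of a token is the latest move at each of its two endpoints.
\end{description}
Let $B$ consist of the arcs used by the tokens that move exactly once.
Let $F$ and $L$ consist of the arcs of the first and last moves, respectively, of the tokens that move at least twice.
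By ($\dagger$), the first moves of distinct tokens have no common endpoint, and neither do their last moves.
This gives (P1).

Call a move a \emph{middle move} if it is neither the first nor the last move of its token.
Let $m(u,v)$ be the number of middle moves along $(u,v)$, which is zero if $(u,v)\notin A$.
By~\eqref{eq:res},
\begin{equation}\label{eq:middle}
r(u,v)=m(u,v)-m(v,u).
\end{equation}
This gives (P2), and it shows that there is a middle move at every busy vertex.
By ($\dagger$), the move of a token that moves once is the only move at its endpoints, which gives (P3).
If $N[v]$ contains an active vertex, then there is a move at a vertex of $N[v]$, so no token stays on $v$ throughout.
This gives (P4), and hence $(F,L,B)$ is a plan.

By~\eqref{eq:middle},
\[
\ell=|F|+|L|+|B|+\sum_{uv\in E}|r(u,v)|+2\sum_{uv\in E}\min\{m(u,v),m(v,u)\}.
\]
It therefore suffices to assign to the sidings distinct edges, each carrying middle moves in both directions.

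Let $(u,v)$ be a siding.
By ($\dagger$), a move $\alpha$ along $(u,v)$ is the earliest move at both $u$ and $v$, and a move $\omega$ along $(v,u)$ is the latest at both.
Let $\mu_v$ be the next move at $v$ after $\alpha$; it leaves $v$.
If $\mu_v=\omega$, then $v$ is occupied at all times between $\alpha$ and $\omega$.
Then there is no move at $u$ other than $\alpha$ and $\omega$, although $u$ is busy.
Hence $\mu_v\ne\omega$, and by ($\dagger$) the move $\mu_v$ is the earliest middle move at $v$.
Say that it goes along $(v,x)$.
Since $v$ is not busy, \eqref{eq:middle} gives $m(x,v)=m(v,x)\ge1$.
We assign the edge $vx$ to the siding.

Distinct sidings $(u,v)$ and $(u',v')$ have $v\ne v'$ by (P1).
If they received the same edge, then $\mu_v$ would go along $(v,v')$ and $\mu_{v'}$ along $(v',v)$.
Both would be middle moves at both $v$ and $v'$, so each would precede the other.
This is impossible.
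\end{proof}

\subsection{Sufficient conditions for yes-instances}
We turn a plan into a sequence in two steps.
We order the moves at each vertex separately, and then we merge these orders.
We begin with the conditions under which merging is possible.

Let $M$ be a finite set of formal moves, each going along some arc of $T$; several may go along the same arc.
Suppose that, for each vertex $v$, the moves at $v$ are arranged in a list $M_v$.
We call this data a \emph{timetable} if the following conditions hold.
\begin{description}
\item[{\rm (T1)}] Start with $v$ occupied if and only if $v\in\Is$, and perform the moves of $M_v$ in order.
Then each move leaving $v$ finds it occupied, each move entering $v$ finds it vacant, and $v$ ends up occupied if and only if $v\in\It$.
\item[{\rm (T2)}] For each edge $uv$, the lists $M_u$ and $M_v$ order their common moves in the same way.
\item[{\rm (T3)}] For each vertex $v$ and each $u\in N(v)$:
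\begin{enumerate}
\item[(a)] if $v\in\Is$ and $M_v$ is empty, then $M_u$ is empty;
\item[(b)] if $M_v$ begins with a move along $(v,u)$, then $M_u$ begins with the same move;
\item[(c)] if $M_v$ ends with a move along $(u,v)$, then $M_u$ ends with the same move;
\item[(d)] if a move along $(u,v)$ is immediately followed in $M_v$ by a move along $(v,u)$, then these two moves are also consecutive in $M_u$.
\end{enumerate}
\end{description}

\begin{lemma}[Gluing lemma]\label{lem:glue}
The moves of a timetable can be ordered to form a reconfiguration sequence from $\Is$ to $\It$.
\end{lemma}
\begin{proof}
Fix an edge $e=uv$.
We first merge $M_u$ and $M_v$ into one list $M_e$, preserving both orders, so that $u$ and $v$ are never occupied at the same time.
By (T2), the common moves cut both lists into corresponding \emph{segments}: one before the first common move, one between any two successive common moves, and one after the last.
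If there is no common move, there is a single segment.

Consider a segment, and let $X$ and $Y$ be its possibly empty parts in $M_u$ and $M_v$, respectively.
Moves in $X$ do not affect $v$, and moves in $Y$ do not affect $u$.
At the start of the segment, and again at its end, at most one of $u$ and $v$ is occupied.
This follows from (T1) if the boundary is a common move, and from the independence of $\Is$ or $\It$ otherwise.
By symmetry, assume that $u$ is vacant at the end of the segment.
There are three cases.
\begin{itemize}
\item If $v$ is vacant at the start, perform $X$ and then $Y$.
\item If $v$ is occupied at the start and $Y$ is nonempty, perform the first move of $Y$, which vacates $v$.
Then perform $X$, and then the rest of $Y$.
\item If $v$ is occupied at the start and $Y$ is empty, then $X$ is empty too, and there is nothing to do.
This is part (a), (b), (c), or (d) of (T3), according to whether the segment is the only one, the first, the last, or an inner one.
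\end{itemize}
In each case $v$ is vacant while $X$ is performed, and $u$ is vacant during each move of $Y$.
Joining the segments by the common moves gives $M_e$.

Next we show that some linear order of $M$ extends all the lists $M_e$.
We grow a connected vertex set $U$ from a single vertex.
We maintain a linear order of $\bigcup_{x\in U}M_x$ that extends $M_x$ for all $x\in U$ and $M_e$ for all edges $e$ inside $U$.
Let $v\notin U$ have a neighbor $u\in U$.
As the underlying graph is a tree, $u$ is the only neighbor of $v$ in $U$.
So the current order and $M_{uv}$ have exactly the moves of $M_u$ in common, and they agree on these moves.
Two linear orders that agree on their intersection have a common extension, obtained by merging them between successive common elements.
Thus we can add $v$ to $U$, and eventually $U=V$.

Finally, start from $\Is$ and perform the moves in any order that extends all the lists $M_e$.
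By (T1), each move takes a token from an occupied vertex to a vacant one, and the final set is $\It$.
By the construction of the lists $M_e$, no edge ever has both ends occupied.
\end{proof}

\begin{lemma}\label{lem:timetable}
Given a plan of cost $c$, a timetable with exactly $c$ moves can be constructed in $\bigO{n+c}$ time.
\end{lemma}
\begin{proof}
We create an \emph{$F$-move} for each arc of $F$, an \emph{$L$-move} for each arc of $L$, and a \emph{$B$-move} for each arc of $B$.
We also create \emph{middle moves} of two kinds.
Whenever $r(u,v)>0$, we create $r(u,v)$ moves along $(u,v)$, which is an arc by (P2).
For each siding $(u,v)$, we create two \emph{extra} moves, one along $(v,u)$ and one along $(u,v)$.
This gives $c$ moves in total.

We number the middle moves on each edge.
The edge of a siding $(u,v)$ carries no middle moves besides the two extra ones, because $v$ is not busy.
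There we give the smaller number to the move along $(v,u)$.
On any other edge all middle moves have the same direction, and we number them arbitrarily.
Note that each vertex belongs to at most one siding, since $F$ is a matching.

\smallskip\noindent\emph{The lists and condition (T1).}
If $x$ is not active, then $M_x$ is empty and $w$ vanishes on all edges at $x$.
By~\eqref{eq:div}, $x\in\Is$ if and only if $x\in\It$, as required.
If $(u,v)\in B$, then by (P1) and (P3) its $B$-move is the only move at $u$ and at $v$.
Moreover $w(u,v)=1$, and $w$ vanishes on the other edges at $u$ and $v$.
By~\eqref{eq:div}, $u\in\Is\setminus\It$ and $v\in\It\setminus\Is$, again as required.

Now let $x$ be active and not an endpoint of an arc in $B$.
By (P1) and (P4), $x\in\Is$ if and only if $x$ is the tail of an arc in $F$, and $x\in\It$ if and only if $x$ is the head of an arc in $L$.
Put
\[
\sigma(x)\coloneqq\mathbf{1}[x\text{ is the head of an arc in }F],\qquad
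\tau(x)\coloneqq\mathbf{1}[x\text{ is the tail of an arc in }L].
\]
There is at most one $F$-move at $x$, and we place it first in $M_x$.
There is at most one $L$-move at $x$, and we place it last.
For (T1), the middle moves must take $x$ from holding $\sigma(x)$ tokens to holding $\tau(x)$ tokens.
Let $\In(x)$ and $\Out(x)$ be the sets of middle moves entering and leaving $x$.
The extra moves contribute equally to both, so~\eqref{eq:div} and~\eqref{eq:res} give
\begin{align*}
|\Out(x)|-|\In(x)|&=\sum_{y\in N(x)}r(x,y)\\
&=\bigl(\mathbf{1}[x\in\Is]-\mathbf{1}[x\in\It]\bigr)-\bigl(\mathbf{1}[x\in\Is]-\sigma(x)\bigr)-\bigl(\tau(x)-\mathbf{1}[x\in\It]\bigr)\\
&=\sigma(x)-\tau(x).
\end{align*}
Order each of $\In(x)$ and $\Out(x)$ edge by edge, with the moves on one edge in increasing order of their numbers.
If $(x,y)\in F$, put the moves coming from $y$ at the front of $\In(x)$.
If $(y,x)\in L$, put the moves going to $y$ at the end of $\Out(x)$.
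Then take moves alternately from the two lists, starting with $\Out(x)$ if $\sigma(x)=1$ and with $\In(x)$ if $\sigma(x)=0$.
By the displayed equation, this exhausts both lists and leaves $\tau(x)$ tokens on $x$.
This defines $M_x$ and proves (T1).
All the lists are built in $\bigO{n+c}$ time.

A tail $x$ of an arc in $F$ has $\sigma(x)=0$, and a head $x$ of an arc in $L$ has $\tau(x)=0$.
Hence the construction has the following property.
\begin{description}
\item[{\rm ($*$)}] If $(x,y)\in F$ and there are middle moves along $(y,x)$, then the lowest-numbered of them is the first middle move in $M_x$.
If $(y,x)\in L$ and there are middle moves along $(x,y)$, then the highest-numbered of them is the last middle move in $M_x$.
\end{description}

\noindent\emph{Condition (T2).}
An $F$-move is first at both endpoints, an $L$-move is last at both, and a $B$-move is alone at both.
Middle moves along the same arc appear by increasing number at both endpoints.
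It remains to consider the two extra moves of a siding $(u,v)$.
At $u$, the one along $(v,u)$ comes first by ($*$).
At $v$, they are the only middle moves and $\sigma(v)=1$, so the one along $(v,u)$ comes first there too.

\smallskip\noindent\emph{Condition (T3).}
In (a), $v$ is not the tail of an arc in $F\cup B$.
By (P4), $u$ is not active, so $M_u$ is empty.
In (b), $v$ is active and lies in $\Is$ by (T1).
By (P4), the first move of $M_v$ is an $F$-move or a $B$-move, and such a move is first at both endpoints.
Part (c) follows in the same way with $L$ in place of $F$.

For (d), let a move $\mu$ along $(u,v)$ be immediately followed in $M_v$ by a move $\mu'$ along $(v,u)$.
Then $\mu$ is an $F$-move or a middle move, and $\mu'$ is a middle move or an $L$-move.
\begin{itemize}
\item Suppose that $\mu$ is an $F$-move and $\mu'$ is a middle move.
Then $\mu'$ is the first middle move in $M_v$, so it is the lowest-numbered one along $(v,u)$.
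By ($*$), it immediately follows $\mu$ in $M_u$.
\item Suppose that $\mu$ is a middle move and $\mu'$ is an $L$-move.
Then $\mu$ is the highest-numbered middle move along $(u,v)$.
By ($*$), it immediately precedes $\mu'$ in $M_u$.
\item Suppose that $\mu$ is an $F$-move and $\mu'$ is an $L$-move.
Then there is no middle move at $v$, so $v$ is not busy and $(u,v)$ is not a siding.
By the definition of a siding, $u$ is not busy either.
As $(u,v)$ is the only arc of $F$ at $u$, there is no extra move at $u$.
Hence $M_u$ consists of $\mu$ and $\mu'$ alone.
\item Suppose that both are middle moves.
They have opposite directions, so they are the extra moves of a siding.
Since $\mu$ comes first, this siding is $(v,u)$, and so $v$ is busy.
By ($*$), $\mu$ is the first and $\mu'$ is the last middle move in $M_v$.
But a busy vertex has a middle move that is not extra, and this move lies between them.
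So this case does not occur.\qedhere
\end{itemize}
\end{proof}

Lemmas~\ref{lem:lower}, \ref{lem:glue}, and~\ref{lem:timetable} together prove Theorem~\ref{thm:formula}.
They also show that few detours are ever needed.

\begin{corollary}\label{cor:detour}
Let $W\coloneqq\sum_{uv\in E}|w(u,v)|$.
Every yes-instance satisfies $W\le\dist(\Is,\It)\le W+4k$.
Moreover, it has a shortest sequence that crosses each edge $uv$ at most $|w(u,v)|+4$ times.
\end{corollary}
\begin{proof}
Every sequence crosses $uv$ at least $|w(u,v)|$ times, which gives the lower bound.
Now take the sequence built from a plan of minimum cost.
Let $d_{uv}$ be the number of its $F$-, $L$-, and $B$-moves on the edge $uv$.
By (P1), $d_{uv}\le2$ and $\sum_{uv\in E}d_{uv}\le2k$.
The edge of a siding has $d_{uv}=2$ and is crossed four times.
Any other edge is crossed $d_{uv}+|r(u,v)|$ times.
In both cases there are at most $|w(u,v)|+2d_{uv}$ crossings.
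\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[x=1.3cm,y=1.3cm,>=stealth,
 vtx/.style={circle,draw,minimum size=6mm,inner sep=0pt},
 src/.style={fill=black!20}, tgt/.style={double,double distance=1pt}]
\foreach \i in {2,4,6,8} {\node[vtx] (n\i) at (\i,0) {$\i$};}
\foreach \i in {1,3} {\node[vtx,src] (n\i) at (\i,0) {$\i$};}
\foreach \i in {7,9} {\node[vtx,tgt] (n\i) at (\i,0) {$\i$};}
\node[vtx,src,tgt] (n5) at (5,0) {$5$};
\node[vtx,tgt] (t) at (4,1) {$t$};
\node[vtx] (v) at (5,1) {$v$};
\node[vtx,src] (s) at (6,1) {$s$};
\foreach \i/\j in {1/2,2/3,3/4,4/5,5/6,6/7,7/8,8/9} {\draw[->] (n\i) -- (n\j);}
\draw[->] (n4) -- (t);
\draw[->] (s) -- (n6);
\draw[->] (n5) to[bend left=20] (v);
\draw[->] (v) to[bend left=20] (n5);
\end{tikzpicture}
\caption{An instance with an unavoidable siding. The set $\Is=\{1,3,5,s\}$ is shaded, and $\It=\{5,7,9,t\}$ is drawn with double circles.}
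\label{fig:siding}
\end{figure}

\begin{example}
The bound of four additional crossings of an edge is tight.
The instance in Figure~\ref{fig:siding} has $W=12$ and $w(5,v)=0$.
It is solved by the sixteen moves
\begin{gather*}
5\to v,\qquad s\to6\to7\to8\to9,\qquad v\to5\to6\to7,\\
3\to4\to5\to v,\qquad 1\to2\to3\to4\to t,\qquad v\to5.
\end{gather*}
In every plan, the vertices $s$, $t$, and $5$ are active, so $(s,6)\in F\cup B$ and $(4,t)\in L\cup B$.
Then (P1) and (P4) force $(5,v)\in F$ and $(v,5)\in L$.
Since $r(4,5)=1$ and $r(5,v)=0$, the arc $(5,v)$ is a siding, and the plan costs at least $W+4$.
All other edges are one-way, so they are crossed exactly $W$ times in total.
Hence every reconfiguration sequence crosses the edge between $5$ and $v$ at least four times.
\end{example}

\subsection{Algorithms}
It remains to find a plan of minimum cost in $\bigO{n}$ time and to carry out the gluing in $\bigO{n+\ell}$ time.

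\subsubsection{Algorithm for computing the distance}
Root the tree at an arbitrary vertex $\rho$.
One bottom-up pass computes all values of $w$.
We now express a plan through a constant amount of data on each edge and vertex.

A \emph{label} of an edge $e=uv$ is a triple $\lambda=(F_e,L_e,B_e)$ of subsets of $A\cap\{(u,v),(v,u)\}$ with the following properties:
\begin{itemize}
\item $|F_e|+|B_e|\le1$, and any arc in $F_e\cup B_e$ has its tail in $\Is$;
\item $|L_e|+|B_e|\le1$, and any arc in $L_e\cup B_e$ has its head in $\It$;
\item the values $r(u,v)$ and $r(v,u)$ that $\lambda$ determines through~\eqref{eq:res} satisfy (P2).
\end{itemize}
Each edge has $\bigO{1}$ labels.
The \emph{signature} of $\lambda$ is
\[
s(\lambda)\coloneqq\bigl(|F_e|+|B_e|,\ |L_e|+|B_e|,\ \mathbf{1}[r(u,v)\ne0]\bigr)\in\{0,1\}^3.
\]
For $p,q\in\{0,1\}^3$, let $p\oplus q\coloneqq(p_1+q_1,\,p_2+q_2,\,\max\{p_3,q_3\})$, which we leave undefined if a coordinate equals $2$.
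Given a label on every edge, the \emph{type} of a vertex is the $\oplus$-sum of the signatures on its edges.

Triples $(F,L,B)$ satisfying (P1) and (P2) correspond exactly to labelings in which all types are defined.
A vertex is busy if and only if the third coordinate of its type is $1$.
It is active if and only if its type is not $\mathbf{0}=(0,0,0)$.
Since $\Is$ is independent, a vertex of $\Is$ is the tail of an arc in $F\cup B$ if and only if its first coordinate is $1$.
Likewise, a vertex of $\It$ is the head of an arc in $L\cup B$ if and only if its second coordinate is $1$.

Consequently (P3), (P4), and the cost can be evaluated edge by edge.
Let $e=uv$ have label $\lambda$, and let $u$ and $v$ have types $t$ and $t'$.
We set $\gamma_{u,v}(\lambda,t,t')\coloneqq\infty$ in either of the following cases:
\begin{itemize}
\item $B_e\ne\emptyset$ and $t_3+t'_3>0$;
\item $(t,t')\ne(\mathbf{0},\mathbf{0})$, and $e$ has an end in $\Is$ with first coordinate $0$ or an end in $\It$ with second coordinate $0$.
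\end{itemize}
Otherwise we let $\gamma_{u,v}(\lambda,t,t')$ be $|F_e|+|L_e|+|B_e|+|r(u,v)|$, plus $2$ if $e$ is the edge of a siding.
Whether it is one depends only on $\lambda$, $t$, and $t'$.
Every vertex lies on an edge, so the sum of $\gamma$ over all edges is finite exactly when (P3) and (P4) hold.
In that case the sum equals~\eqref{eq:cost}.

Let $u$ have children $v_1,\dots,v_d$.
For $0\le j\le d$ and $t,p\in\{0,1\}^3$, consider the labelings of the edges $uv_1,\dots,uv_j$ and of all edges below them such that all types in these $j$ subtrees are defined and the signatures on $uv_1,\dots,uv_j$ sum to $p$.
Let $D_u^j(t,p)$ be the minimum sum of $\gamma$ over these edges, where $t$ is used as the type of $u$.
A minimum over an empty set is $\infty$.
Write $D_u\coloneqq D_u^d$.
We have $D_u^0(t,\mathbf{0})=0$ and $D_u^0(t,p)=\infty$ for $p\ne\mathbf{0}$.
Separating the edge $uv_j$ and the subtree of $v_j$ from the rest gives
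\[
D_u^j(t,p)=\min\Bigl\{D_u^{j-1}(t,p')+\gamma_{u,v_j}(\lambda,t,t')+D_{v_j}(t',q)\Bigm| p'\oplus s(\lambda)=p,\ q\oplus s(\lambda)=t'\Bigr\},
\]
where $\lambda$ ranges over the labels of $uv_j$ and $p',q,t'$ range over $\{0,1\}^3$.
The minimum cost of a plan is $\min_t D_\rho(t,t)$, and this equals $\dist(\Is,\It)$ by Theorem~\ref{thm:formula}.

Each edge requires a constant number of operations, and all finite values are $\bigO{n^2}$.
So the computation takes $\bigO{n}$ time.
Tracing back the minimizing choices gives a plan of minimum cost within the same bound.

\subsubsection{Algorithm for constructing a shortest reconfiguration sequence}
Suppose that $\ell=\dist(\Is,\It)$ is finite.
Applying Lemma~\ref{lem:timetable} to a plan of minimum cost, we obtain a timetable with $\ell$ moves in $\bigO{n+\ell}$ time.
We store each $M_v$ as a doubly linked list, and each move points to its two occurrences.
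One scan of these lists gives the moves on every edge in order.

Writing out all the merged lists $M_e$ of Lemma~\ref{lem:glue} would copy each $M_v$ once for every neighbor of $v$.
We avoid this as follows.
Let $Q$ be the digraph on $M$ that has an arc from $\mu$ to $\mu'$ whenever $\mu'$ immediately follows $\mu$ in some list $M_v$ or $M_e$.
The lists $M_v$ contribute at most $2\ell$ arcs.
Each segment of a list $M_{uv}$ consists of at most three contiguous pieces of $M_u$ and $M_v$.
So it contributes at most four further arcs, counting those to and from the common moves that bound it.
These arcs can be found in constant time.
Indeed, the bounding moves, or membership in $\Is$ and $\It$, determine which of $u$ and $v$ is occupied at each end of the segment, and the ends of the pieces are reached by following a constant number of pointers.

An edge carrying $j$ moves has $j+1$ segments, so there are $\ell+n-1$ segments in total.
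Hence $Q$ is built in $\bigO{n+\ell}$ time.
By the proof of Lemma~\ref{lem:glue}, $Q$ is acyclic, and each of its topological orders is a reconfiguration sequence from $\Is$ to $\It$ of length $\ell$.
We compute one in $\bigO{n+\ell}$ time.

Finally, $|w(u,v)|\le k$ for every edge, so Corollary~\ref{cor:detour} gives $\ell\le k(n+3)$.
This completes the proof of Theorem~\ref{thm:main}.\qed

\end{document}
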